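\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\uA}{\underline A}
\newcommand{\uJ}{\underline J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for 2D MKG]{A short proof of low regularity well-posedness
for the 2D Maxwell-Klein-Gordon system in the Coulomb gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

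\begin{abstract}
We give a short proof of the local well-posedness theorem of Czubak and Pikula for the
2D Maxwell-Klein-Gordon system in the Coulomb gauge, for their whole range of Sobolev
exponents. The product theorem of D'Ancona, Foschi and Selberg is not used. Both null
forms come from one trilinear form, which we bound with Heron's formula and a single
Strichartz estimate, and the elliptic variable $A_0$ is given by an explicit formula.
The original statement needs two corrections concerning $A_0$, which we justify by examples.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns local well-posedness for the Maxwell-Klein-Gordon system (MKG) on
$\R^{2+1}$, with the scalar field in $H^s$ and the spatial potentials in $H^{s'}$. In the
Lorenz gauge the problem was studied by Moncrief \cite{Moncrief} and, for rough data, by
Pecher \cite{PecherL}. The Coulomb gauge was treated by Czubak and Pikula \cite{CP}, whose
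range contains $s=s'=\frac12+\eps$ and $(s,s')=(\frac58+\eps,\frac14+\eps)$. Pecher
\cite{Pecher2D} later lowered the exponents to $(\frac12+\eps,\frac14+\eps)$. His argument
for Sobolev data follows that of \cite{CP}. Our aim is a simpler proof in the range of
\cite{CP}.

The proof in \cite{CP} rests on seven nonlinear estimates. The hardest three are reduced to
seven instances of the product theorem of D'Ancona, Foschi and Selberg \cite{DFS}, a
substantial result with fourteen hypotheses. The potential $A_0$ is constructed from its time
derivative, and its regularity is then improved by a bootstrap. We replace this scheme by
three observations.

First, the null forms found by Klainerman and Machedon \cite{KM} in the two wave equations
are both dual to
\[
\Omega(B,u,v)=\int_{\R^{2+1}}(B\cdot\nabla u)\,v\dd x\dd t,\qquad \dv B=0.
\]
One dyadic inequality for $\Omega$ (Lemma \ref{dyadic}) gives both estimates, with no
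separate treatment of high-high and high-low interactions. Second, if the spatial potentials
are given a large enough modulation exponent, the only dispersive input needed, here or for
the cubic term, is an $L^4_tL^\infty_x$ estimate whose proof takes a few lines. Third, when
the covariant time derivative of the scalar field is an unknown, $A_0$ can be written as an
explicit polynomial in the unknowns. The formula has the required regularity from the start,
and the terms $(\partial_tA_0)\phi$ and $A_0^2\phi$ drop out of the iteration.

Several ingredients are borrowed. The Strichartz estimate on small frequency squares is due to
Klainerman and Tataru \cite{KT}, and was applied to Chern-Simons systems in the Coulomb gauge
in \cite{BCM,Oh}. The bound on the null symbol is that of Klainerman and Machedon \cite{KM2}.
Selberg \cite{Selberg} proved sharper forms of the dyadic product bound \eqref{tri}. We
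include proofs of all three. Oh \cite{Oh} iterated on the covariant time derivative in order
to remove $\partial_tA_0$ from the Chern-Simons-Higgs system. Integrating the equation for
$\partial_tA_0$ in time is the idea of \cite{CP}, and we keep it to control low frequencies.

\subsection{The system and the main theorem}
Let $\phi:\R^{2+1}\to\C$, let $A_0$ and $\uA=(A_1,A_2)$ be real, and put
\[
D_\alpha=\partial_\alpha+iA_\alpha,\qquad J_\alpha=\Im(\bar\phi D_\alpha\phi),\qquad
\uJ=(J_1,J_2).
\]
With $\Box=-\partial_t^2+\Delta$ and $\cP=I-\nabla\Delta^{-1}\dv$, the system in the Coulomb
gauge is
\begin{align}
\Delta A_0&=J_0,\tag{MKG-0}\label{e0}\\
\Delta\partial_tA_0&=\dv\uJ,\tag{MKG-1}\label{e1}\\
\Box\uA&=\cP\uJ,\tag{MKG-2}\label{e2}\\
D_0D_0\phi&=\Delta\phi+2i\uA\cdot\nabla\phi-\abs{\uA}^2\phi,\tag{MKG-3}\label{e3}\\
\dv\uA&=0.\tag{MKG-4}\label{e4}
\end{align}
These are the equations of \cite{CP}, where $\cP\Im(\bar\phi\nabla\phi)$ and
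$\uA\cdot\nabla\phi=\dv(\uA\phi)$ are written out as null forms. They are understood in the
sense of distributions. The initial values
\begin{equation}\label{data}
\begin{split}
(\uA,\partial_t\uA,\phi,\partial_t\phi,A_0)|_{t=0}
&=d=(\underline a,\underline b,\phi_0,\phi_1,a_0),\\
d&\in (H^{s'})^2\times (H^{s'-1})^2\times H^s\times H^{s-1}\times L^\infty,
\end{split}
\end{equation}
with $\underline a,\underline b,a_0$ real, must obey the constraints
\begin{equation}\label{constraint}
\dv\underline a=\dv\underline b=0,\qquad
\Delta a_0=\Im(\bar\phi_0\phi_1)+\abs{\phi_0}^2a_0 .
\end{equation}
The function $a_0$ is determined by $(\phi_0,\phi_1)$, except that it is an arbitrary
constant if $\phi_0=0$ (Lemma \ref{liouville}). We write $\norm d$ for the norm in
\eqref{data}. The spaces $\cH^{r,\theta}_T\subset C([0,T];H^r)\cap C^1([0,T];H^{r-1})$ are
recalled in Section \ref{spaces}.

\begin{thm}\label{main}
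Suppose that $\frac12<s\le1$, $\frac14<s'\le1$ and
\begin{equation}\label{range}
\max\Big(\frac32-2s,\ \frac s2-\frac18\Big)<s'<4s-\frac32 .
\end{equation}
\begin{itemize}
\item \textbf{(Existence)} There are $\theta>\frac12$ and $c,K>0$ with the following
property. For all data \eqref{data}, \eqref{constraint} with $\norm d\le R$, MKG has a
solution on $[0,T]$, $T=c(1+R)^{-K}$, such that $A_1,A_2\in\cH^{s',\theta}_T$,
$\phi\in\cH^{s,\theta}_T$, and
\begin{equation}\label{A0class}
A_0\in C([0,T];L^\infty\cap\dot H^{1+\sigma}),\qquad A_0-a_0\in C^1([0,T];\dot H^\sigma)
\end{equation}
whenever $0<\sigma\le 2s-1$ and $\sigma<1$.
\item \textbf{(Uniqueness)} Let $T>0$, $\theta>\frac12$, $2<p<\infty$ and
$h\in L^\infty(\R^2)$ be arbitrary. Two solutions $(A_0,\uA,\phi)$ in
\[
\big(h+C([0,T];L^p)\big)\times(\cH^{s',\theta}_T)^2\times\cH^{s,\theta}_T
\]
with the same $(\underline a,\underline b,\phi_0,\phi_1)$ are equal.
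\item \textbf{(Continuous dependence)} On the set of data with $\norm d\le R$, the solution
is a Lipschitz function of $d$. Here $A_0$ is measured as in \eqref{A0class}, and
$(\uA,\phi)$ in
\[
C([0,T];(H^{s'})^2\times H^s)\cap C^1([0,T];(H^{s'-1})^2\times H^{s-1}).
\]
\end{itemize}
\end{thm}

By Sobolev embedding, the uniqueness class with $h=0$ contains that of \cite{CP}, and the
class with $h=a_0$ contains the solution we construct. Theorem \ref{main} is
\cite[Theorem 1.1]{CP} with the two corrections described next. Section \ref{examples} shows
that the statement is false without them.

\begin{remark}\label{rem1}
The statement in \cite{CP} does not mention $a_0$. Its proof uses a solution $a_0\in H^1$ of
\eqref{constraint}, and $T$ depends on it \cite[Remark 1.4]{CP}. Such a solution need not
exist. When it does, it is bounded, and so is the initial value of any solution $A_0$ in the
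class of \cite{CP}; see Lemma \ref{equiv}(b). Thus \eqref{data} includes all data for which a
solution in that class can exist. Likewise, the continuity asserted in \cite{CP} forces $a_0$
to vary continuously in $L^\infty$, and this does not follow from convergence of the other data.
\end{remark}

\begin{remark}\label{rem2}
The regularity printed in \cite{CP} is $A_0\in C\dot H^{\sigma'}\cap C^1\dot H^{\sigma'-1}$
for $0<\sigma'<1+2s$. The estimates there \cite[Lemma 3.3, Corollary 3.5]{CP} concern the
first space for $0<\sigma'<2s$ and the second for $1<\sigma'<2s$. For $a_0\in H^1$, both
conclusions follow from \eqref{A0class} by interpolation. The first fails for $\sigma'>2s$
and the second for $\sigma'\le1$.
\end{remark}

Section \ref{prelim} collects the spaces and the linear and fixed-time estimates. Section
\ref{elliptic} deals with $A_0$. In Section \ref{proof} we prove the space-time estimates and
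run the iteration.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
Constants in $\lesssim$ and $\simeq$ depend only on the exponents. We set
$\ip\xi=(1+\abs\xi^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$, and abbreviate $C([0,T];X)$ to
$CX$. For $\abs\sigma<1$, $\dot H^\sigma$ consists of the tempered distributions $f$ with
$\hat f\in L^1_{\rm loc}$ and $\abs\xi^\sigma\hat f\in L^2$. Thus
$\dot H^\sigma\subset L^{2/(1-\sigma)}$ for $0\le\sigma<1$. For these $\sigma$,
$f\in\dot H^{1+\sigma}$ means $\nabla f\in\dot H^\sigma$. From now on $s,s',\sigma$ are as in
Theorem \ref{main}. A \emph{bounded polynomial} is a finite sum of bounded real-multilinear
maps evaluated on the diagonal, with bounds independent of $T\le1$.

\subsection{Function spaces}\label{spaces}
We use the wave-Sobolev norms (see \cite{KS})
\[
\norm u_{H^{r,\theta}}=\big\Vert\ip\xi^r\ip{\abs\tau-\abs\xi}^\theta\hat u\big\Vert_{L^2_{\tau,\xi}},
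\qquad
\norm u_{\cH^{r,\theta}}=\norm u_{H^{r,\theta}}+\norm{\partial_tu}_{H^{r-1,\theta}} .
\]
A subscript $T$ indicates the space of restrictions to $[0,T]$. For $\theta>\frac12$ and
$b\le0$,
\begin{equation}\label{embed}
H^{r,\theta}_T\subset CH^r\subset H^{r,b}_T\qquad\text{uniformly in }T\le1 .
\end{equation}
Conjugation, $\cP$ and multiplication by test functions are bounded on $H^{r,\theta}$. In
particular, real divergence free fields on $[0,T]$ have extensions of the same kind.

For $N,L\in\{1,2,4,\dots\}$, we say that $u$ has \emph{type} $(N,L)$ if
$\norm u_{L^2(\R^{2+1})}\le1$ and $\hat u$ vanishes outside the set
\[
N\le\ip\xi<2N,\qquad L\le\ip{\abs\tau-\abs\xi}<2L .
\]

\subsection{Fixed-time estimates}
The classical Sobolev product law in the plane (recalled in \cite{DFS}) states that
\begin{equation}\label{sob}
H^{s_1}\cdot H^{s_2}\subset H^{-s_0}\quad\text{if}\quad
s_0+s_1+s_2\ge1,\quad\min_{j\ne k}(s_j+s_k)\ge0,
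\end{equation}
provided one of the two inequalities is strict. Let $Y=W^{1,\infty}+H^{1+\sigma}$. The kernel
of $\Lambda^{-2}$ belongs to $W^{1,1}$, so
\begin{equation}\label{smoothing}
\Lambda^{-2}:L^\infty+H^{\sigma-1}\to Y\subset L^\infty .
\end{equation}
The space on the left contains $\dot H^{\sigma-1}$ and every $L^p$ with $2\le p\le\infty$.

\begin{lem}
The following products are bounded:
\begin{align}
L^p\cdot H^r&\subset H^{r-1}&&(2<p\le\infty,\ 0\le r\le1),\label{p1}\\
Y\cdot H^r&\subset H^r&&(\abs r\le1),\label{p2}\\
H^s\cdot H^{s-1}&\subset\dot H^{\sigma-1}.\label{p3}
\end{align}
\end{lem}

\begin{proof}
We have $H^r\subset L^q$ for $\frac1q=\frac12-\frac rp$, and likewise with $1-r$ in place of
$r$. H\"older's inequality and duality give \eqref{p1}. In \eqref{p2}, the part in
$H^{1+\sigma}$ is covered by \eqref{sob}, and the part in $W^{1,\infty}$ by the Leibniz rule,
duality and interpolation. In \eqref{p3}, frequencies $\abs\xi\ge1$ are covered by
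\eqref{sob}. For $\abs\xi\le1$, Cauchy-Schwarz gives
$|\widehat{fg}(\xi)|\lesssim\norm f_{H^{1-s}}\norm g_{H^{s-1}}$. This suffices because
$1-s<s$ and $\abs\xi^{\sigma-1}\in L^2_{\rm loc}$.
\end{proof}

\subsection{Linear estimates}

\begin{lem}\label{linear}
Let $\theta>\frac12$, $0<\eps\le1-\theta$ and $T\le1$. If $\partial_tu=v+F$ and
$\partial_tv=-\Lambda^2u+G$, then
\begin{multline*}
\norm u_{H^{r,\theta}_T}+\norm v_{H^{r-1,\theta}_T}\lesssim
\norm{u(0)}_{H^r}+\norm{v(0)}_{H^{r-1}}\\
+T^\eps\big(\norm F_{H^{r,\theta-1+\eps}_T}+\norm G_{H^{r-1,\theta-1+\eps}_T}\big).
\end{multline*}
If the right side is finite and $F=0$, then $u\in\cH^{r,\theta}_T$.
\end{lem}

\begin{proof}
The functions $w_\pm=u\mp i\Lambda^{-1}v$ solve $(\partial_t\mp i\Lambda)w_\pm=f_\pm$, where
$f_\pm=F\mp i\Lambda^{-1}G$. Define $X^{r,b}_\pm$ like $H^{r,b}_T$, but with the weight
$\ip{\tau\mp\ip\xi}$. The standard estimate \cite[Lemma 2.1]{GTV} is
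\[
\norm{w_\pm}_{X^{r,\theta}_\pm}\lesssim\norm{w_\pm(0)}_{H^r}
+T^\eps\norm{f_\pm}_{X^{r,\theta-1+\eps}_\pm}.
\]
Now use $\ip{\abs\tau-\abs\xi}\lesssim\ip{\tau\mp\ip\xi}$ and $\theta-1+\eps\le0<\theta$. For
the last claim, extend $G$, solve on $[-2,2]$ and cut off in time.
\end{proof}

The second estimate below, a form of the one in \cite{KT}, is our only use of dispersion.

\begin{lem}\label{strichartz}
Let $u$ have type $(N,L)$ and spatial frequencies in a square $Q$ of side $O(\mu)$. Then, for
$2\le q\le\infty$,
\begin{align}
\norm u_{L^q_tL^2_x}+\mu^{-1}\norm u_{L^q_tL^\infty_x}&\lesssim L^{\frac12-\frac1q},\label{bern}\\
\norm u_{L^4_tL^\infty_x}&\lesssim\mu^{\frac12}N^{\frac14}L^{\frac12}.\label{str}
\end{align}
\end{lem}

\begin{proof}
For each $\xi$, the variable $\tau$ lies in a set of measure $O(L)$. Hence \eqref{bern}
follows from the inequalities of Bernstein in $x$, Minkowski, and Hausdorff-Young in $t$.

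For \eqref{str}, we split $u$ in two and assume by symmetry that its spatial frequencies lie
in $E=Q\cap\{\abs{\xi_2}\le\abs{\xi_1}\le2N\}$. On $E$ we have
$\partial_{\xi_2}^2\abs\xi=\xi_1^2/\abs\xi^3\gtrsim N^{-1}$. Van der Corput's lemma says that
$|\int_Ie^{i\varphi}|\lesssim(\inf_I\abs{\varphi''})^{-1/2}$ on any interval $I$. Applying it
in $\xi_2$ and integrating in $\xi_1$, we find
\[
\Big|\int_Ee^{i(x\cdot\xi\pm t\abs\xi)}\dd\xi\Big|\lesssim\mu N^{\frac12}\abs t^{-\frac12}.
\]
Convolution with $\abs t^{-1/2}$ maps $L^{4/3}(\R)$ to $L^4(\R)$, so the $TT^*$ argument gives
$\Vert e^{\pm it\abs\nabla}f\Vert_{L^4_tL^\infty_x}\lesssim\mu^{1/2}N^{1/4}\norm f_2$ for
$\hat f$ supported in $E$. Finally, the substitution $\tau=\rho\pm\abs\xi$ yields
\[
u=\sum_\pm\int_{\abs\rho\le2L}e^{it\rho}e^{\pm it\abs\nabla}f_{\pm,\rho}\dd\rho,
\qquad\int\norm{f_{\pm,\rho}}_2^2\dd\rho\lesssim1,
\]
and Cauchy-Schwarz in $\rho$ gives \eqref{str}.
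\end{proof}

\section{The elliptic variable $A_0$}\label{elliptic}

\subsection{A formula for $A_0$}
Let $a_0\in L^\infty$ and $U=(\uA,\phi,\psi)\in C((H^{s'})^2\times H^s\times H^{s-1})$, with
$a_0$ and $\uA$ real. The unknown $\psi$ stands for $D_0\phi$, so we set
$J_0=\Im(\bar\phi\psi)$ and keep the definition of $\uJ$. Put
\begin{equation}\label{formula}
V(t)=a_0+\int_0^t\Delta^{-1}\dv\uJ\dd t',\qquad \cA=\Lambda^{-2}(V-J_0).
\end{equation}
The function $V$ is the potential used in \cite{CP}. We iterate with $\cA$, which is smoother
for general $U$ and equals $V$ on solutions.

By \eqref{p1} and $H^{s'}\subset L^{8/3}$, we have $D_j\phi\in CH^{s-1}$ for $j=1,2$. So
\eqref{p3} applies to all three components of $J$. Together with \eqref{smoothing}, it shows
that
\begin{equation}\label{Abounds}
J_\alpha\in C\dot H^{\sigma-1},\qquad V-a_0\in C^1\dot H^\sigma,\qquad\cA\in CY
\end{equation}
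are bounded polynomials in $(a_0,U)$ of degree at most three. No other elliptic estimate is
needed.

\begin{lem}\label{equiv}
\textup{(a)} Suppose that $\Delta a_0=J_0(0)$ and $\partial_tJ_0=\dv\uJ$. Then $\cA=V$, this
function solves \eqref{e0} and \eqref{e1}, and $\nabla\cA=\nabla\Delta^{-1}J_0$. In
particular, it satisfies \eqref{A0class}.

\textup{(b)} Suppose that $A_0\in h+CL^p$ solves \eqref{e0} and \eqref{e1}, where
$h\in L^\infty$ and $2<p<\infty$. Then $a_0:=A_0(0)$ is bounded and $A_0=V=\cA$.
\end{lem}

\begin{proof}
(a) The hypotheses give $\Delta V=J_0$, so $\cA=\Lambda^{-2}(V-\Delta V)=V$. The field
$\nabla\cA-\nabla\Delta^{-1}J_0$ is harmonic. Its smooth radial averages over large discs tend
to zero, because $\cA$ is bounded and $\nabla\Delta^{-1}J_0\in L^{2/(1-\sigma)}$. Hence it
vanishes.

(b) By \eqref{e0}, $A_0=\Lambda^{-2}(A_0-J_0)$ at each time, and this is bounded by
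\eqref{smoothing}. By \eqref{e1}, $(A_0-V)(t)$ is harmonic. It lies in
$L^p+L^{2/(1-\sigma)}$, so it vanishes. Thus $A_0=\Lambda^{-2}(V-J_0)$.
\end{proof}

In either case, if $\phi\in CH^s\cap C^1H^{s-1}$, then \eqref{p1} and \eqref{p2} applied to
difference quotients give
\begin{equation}\label{leibniz}
\partial_t(A_0\phi)=(\partial_tA_0)\phi+A_0\partial_t\phi\in CH^{s-1}.
\end{equation}
So in the classes of Theorem \ref{main}, $D_0D_0\phi$ is well defined and has its usual
expansion.

\subsection{Uniqueness of $a_0$}
The next lemma applies to the difference of two solutions $a_0$ of \eqref{constraint}.

\begin{lem}\label{liouville}
Let $w\in L^\infty_{\rm loc}$ be real, with $\Delta w=\abs{\phi_0}^2w$ and $w=o(\log\abs x)$
at infinity. Then $w$ is constant, and $w=0$ if $\phi_0\ne0$.
\end{lem}

\begin{proof}
Since $\Delta w\in L^2_{\rm loc}$, $w$ is continuous. The function $\abs w$ is subharmonic
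where it is positive, and therefore everywhere. By Liouville's theorem in the plane, a
subharmonic function that is $o(\log\abs x)$ is constant. So $w$ is constant and
$\abs{\phi_0}^2w=0$.
\end{proof}

\subsection{Examples}\label{examples}
This subsection supports Remarks \ref{rem1} and \ref{rem2} and is not used in the proof.

A bounded $a_0$ exists whenever $\phi_0,\phi_1\in C_c^\infty$. Indeed, for $\phi_0\ne0$,
minimize $\int\abs{\nabla a}^2+\abs{\phi_1+ia\phi_0}^2$ over real $a\in H^1_{\rm loc}$ with
$\nabla a\in L^2$. The minimizer solves \eqref{constraint}. Outside a disc it is harmonic with
finite Dirichlet integral, so it is bounded.

In the following examples $\underline a=\underline b=0$. In (i) and (iii) we take
$\phi_1=i(\Delta a_0/\phi_0-a_0\phi_0)$, so that \eqref{constraint} holds.

(i) \emph{There may be no bounded $a_0$.} Let $\ell=\log(e+\abs x^2)$, $a_0=\log\ell$ and
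$\phi_0=\ip x^{-1}\ell^{-1}$. Then $\abs{\Delta a_0}\lesssim\phi_0^2$, so
$(\phi_0,\phi_1)\in H^1\times L^2$. By Lemma \ref{liouville}, a bounded solution of
\eqref{constraint} would differ from $\log\ell$ by a constant, which is impossible.

(ii) \emph{Convergence of $(\phi_0,\phi_1)$ is not enough.} Let $u$ be the free wave with real
data $(\eta f,g)$, where $f,g\in C_c^\infty$ are nonzero. For any $m\in\R$, the fields
$A_0=m$, $\uA=0$, $\phi=e^{-imt}u$ solve MKG. As $\eta\to0$, $(\phi_0,\phi_1)$ tends to
$(0,g)$, but the limit of $\phi$ depends on $m$.

(iii) \emph{The bound $\sigma\le2s-1$ is needed.} Let $\eta>0$ be small and let $\chi$ be a
cutoff equal to $1$ near the origin. Take $a_0=\chi\abs x^{2s-1+2\eta}$ and
$\phi_0=e^{-\abs x^2}\abs x^{s-1+\eta}$. Then $\nabla\phi_0$ and $\phi_1$ lie in
$L^{2/(2-s)}\subset H^{s-1}$, but $a_0\notin H^{2s+2\eta}_{\rm loc}$.

(iv) \emph{The bound $\sigma>0$ is needed.} Take $\phi_0=e^{ix_1-\abs x^2}$ and
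$\phi_1=a_0=0$. The Fourier transform of
$\partial_tA_0(0)=\Delta^{-1}\partial_1\abs{\phi_0}^2$ has size $\abs{\xi_1}/\abs\xi^2$ near
the origin, where it is not square integrable.

\section{Proof of Theorem \ref{main}}\label{proof}

We solve the system
\begin{equation}\label{system}
\begin{aligned}
\partial_t^2\uA&=-\Lambda^2\uA+\big[\uA-\cP\uJ\big],\\
\partial_t\phi&=\psi+\big[-i\cA\phi\big],\\
\partial_t\psi&=-\Lambda^2\phi+\big[\phi+M-i\cA\psi\big],
\qquad M=2i\uA\cdot\nabla\phi-\abs{\uA}^2\phi,
\end{aligned}
\end{equation}
where $\cA$ is given by \eqref{formula} and $\psi(0)=\phi_1+ia_0\phi_0\in H^{s-1}$. The
brackets are treated as forcing terms in Lemma \ref{linear}.

\subsection{The estimates needed}\label{needed}
Put $\nu=\min(\frac14,2s-1)$ and fix $\theta_1$ with
\begin{equation}\label{theta}
\max\Big(\frac12,\ \frac32-2s'\Big)<\theta_1<\min(1,\ 2s-s'+\nu).
\end{equation}
This interval is not empty. We have $\frac32-2s'<\min(1,2s-s')$ because $s'>\frac14$ and
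$s'>\frac32-2s$. The inequality $\frac12<2s-s'+\nu$ reads $s'<4s-\frac32$ if $s\le\frac58$,
and follows from $s'\le1$ if $s>\frac58$.

Let $\theta_0=\frac12+\eps$. We shall prove that for all sufficiently small $\eps>0$, and for
divergence free $\uA$,
\begin{align}
\norm{\uA\cdot\nabla u}_{H^{s-1,\theta_0-1+\eps}}
&\lesssim\norm{\uA}_{H^{s',\theta_1}}\norm u_{H^{s,\theta_0}},\label{nullphi}\\
\norm{\cP(v\nabla u)}_{H^{s'-1,\theta_1-1+\eps}}
&\lesssim\norm u_{H^{s,\theta_0}}\norm v_{H^{s,\theta_0}},\label{nullA}\\
\norm{uvw}_{H^{s-1,\theta_0-1+\eps}}
&\lesssim\norm u_{H^{s',\theta_1}}\norm v_{H^{s',\theta_1}}\norm w_{H^{s,\theta_0}}.\label{cubic}
\end{align}
It suffices to consider functions with compactly supported Fourier transforms. By
\eqref{embed}, the extensions by density agree with the products formed at fixed time. (Note
that $\abs{\uA}^2\phi\in CL^1$, since $H^{s'}\subset L^{8/3}$ and $H^s\subset L^4$.)

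The other terms in \eqref{system} need only \eqref{embed}. By \eqref{Abounds} and \eqref{p2},
\begin{equation}\label{easy1}
\cA\phi\in CH^s,\qquad\cA\psi\in CH^{s-1}.
\end{equation}
Since $s>\frac12$, we have $\abs\phi^2\in CL^p$ for some $p>2$, so \eqref{p1} gives
\begin{equation}\label{easy2}
\abs\phi^2\uA\in CH^{s'-1}.
\end{equation}
These three expressions are bounded polynomials in $(a_0,U)$.

\subsection{Null forms: proof of \eqref{nullphi} and \eqref{nullA}}
Let $B,u,v$ have types $(N_0,L_0)$, $(N_1,L_1)$, $(N_2,L_2)$, with $\dv B=0$. Write
\[
\mu=\min_jN_j,\qquad\lambda=\max_jN_j,\qquad n=\min(N_1,N_2),\qquad L=\max_jL_j .
\]
We may assume that the two largest $N_j$ are comparable, since otherwise $\Omega(B,u,v)=0$.
Then $\lambda\mu\simeq nN_0$.

\begin{lem}\label{dyadic}
For $k\in\{0,1\}$ and $0\le\beta,\gamma\le\frac12$,
\[
\abs{\Omega(B,u,v)}\lesssim
n\,N_0^{1-\beta-\gamma}N_k^{\gamma/2}\,L^\beta L_k^\gamma L_2^{1/2}.
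\]
\end{lem}

\begin{proof}
On the Fourier side, $\Omega$ is an integral over frequencies $(\tau_j,\xi_j)$, $j=0,1,2$,
with sum zero. As $\xi_0\cdot\hat B=0$, the modulus of the integrand is
$m|\hat B||\hat u||\hat v|$, where
\[
m=\frac{\abs{\xi_0\wedge\xi_1}}{\abs{\xi_0}}=\frac{\abs{\xi_0\wedge\xi_2}}{\abs{\xi_0}}\lesssim n .
\]
Let $a\le b\le c$ be the side lengths of the triangle formed by the $\xi_j$. Heron's formula
reads
\[
4\abs{\xi_0\wedge\xi_1}^2=(a+b+c)(b+c-a)(a+c-b)(a+b-c).
\]
The first two factors are $O(\lambda)$ and the third is at most $2a\lesssim\mu$. The last is
the smallest of the numbers $\abs{\pm a\pm b\pm c}$. Since $\sum\tau_j=0$, it is at most
$\sum\big|\abs{\tau_j}-\abs{\xi_j}\big|\lesssim L$. If $N_0\ge2$, we obtain
$m\lesssim\lambda(\mu L)^{1/2}/N_0\simeq n(L/\mu)^{1/2}$. If $N_0=1$, then $L/\mu\ge1$. In
both cases,
\begin{equation}\label{symbol}
m\lesssim n(L/\mu)^\beta .
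\end{equation}

Let $u_0,u_1,u_2$ have Fourier transforms $|\hat B|,|\hat u|,|\hat v|$. We claim that
\begin{equation}\label{tri}
\Big|\int u_0u_1u_2\Big|\lesssim\mu L_2^{1/2}\min\big(1,\,N_k^{1/2}L_k/\mu\big)^{1/2}.
\end{equation}
One factor has spatial frequencies in a square of side $4\mu$. Decompose the other two along a
grid of squares of side $\mu$. Each square interacts with $O(1)$ others, so by Cauchy-Schwarz
we may assume that Lemma \ref{strichartz} applies to all three factors. Place $u_{1-k}$ in
$L^2_{t,x}$. Placing $(u_k,u_2)$ in $L^2_tL^\infty_x\times L^\infty_tL^2_x$ gives the bound
$\mu L_2^{1/2}$. Placing them in $L^4_tL^\infty_x\times L^4_tL^2_x$ gives
$\mu^{1/2}N_k^{1/4}L_k^{1/2}L_2^{1/4}$. This proves \eqref{tri}.

The last factor in \eqref{tri} is at most $(N_k^{1/2}L_k/\mu)^\gamma$. Multiply by
\eqref{symbol} and use $\mu^{1-\beta-\gamma}\le N_0^{1-\beta-\gamma}$.
\end{proof}

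Since $\cP$ is self-adjoint, duality reduces \eqref{nullphi} and \eqref{nullA} to
\begin{equation}\label{omega}
\abs{\Omega(B,u,v)}\lesssim
\norm B_{H^{s_0,b_0-2\eps}}\norm u_{H^{s_1,\frac12-2\eps}}\norm v_{H^{s_2,\frac12-2\eps}},
\end{equation}
where, respectively,
\[
(s_0,b_0,s_1,s_2)=(s',\theta_1,s,1-s)\quad\text{and}\quad(1-s',1-\theta_1,s,s).
\]
Let $\kappa=s_1+s_2-1$, which is $0$ or $2s-1$. We first show, for $B,u,v$ of the above types
and some $\delta>0$, that
\begin{equation}\label{goal}
\frac{\abs{\Omega(B,u,v)}}{n(L_1L_2)^{1/2}}\lesssim\lambda^\kappa N_0^{s_0-\delta}L_0^{b_0}.
\end{equation}
As $\Omega(B,u,v)=-\Omega(B,v,u)$, we may assume $L_2\le L_1$. Apply Lemma \ref{dyadic} with
the following parameters.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|ccc|l}
\text{estimate}&L&k&\beta&\gamma&\text{bound for the left side of \eqref{goal}}\\\hline
\eqref{nullphi}&L_1&0&\frac12&\frac12&N_0^{1/4}L_0^{1/2}\\
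\eqref{nullphi}&L_0&0&\frac12&\theta_1-\frac12&N_0^{3/4-\theta_1/2}L_0^{\theta_1}\\
\eqref{nullA}&L_1&0&\frac12&1-\theta_1&N_0^{\theta_1/2}L_0^{1-\theta_1}\\
\eqref{nullA}&L_0&1&1-\theta_1&2\nu&(\lambda/N_0)^\nu N_0^{\theta_1-\nu}L_0^{1-\theta_1}
\end{array}
\]
In the first two rows the exponent of $N_0$ is less than $s'$, by $s'>\frac14$ and
\eqref{theta}. In the last two rows we use $\nu\le\kappa$, $\lambda\ge N_0$ and
\[
\tfrac12\theta_1<\theta_1-\nu<2s-s'=s_0+\kappa .
\]
This proves \eqref{goal}.

It remains to sum. Lemma \ref{dyadic} with $\beta=\gamma=0$ also gives
$\abs\Omega\lesssim nN_0(L_1L_2)^{1/4}$. Take the geometric mean of this bound, with a small
fixed weight, and \eqref{goal}. Since $b_0>0$, all three modulation exponents decrease.
Moreover $n\lambda^\kappa\lesssim N_1^{s_1}N_2^{s_2}$, because $s_1,s_2\le1$. So for all small
$\eps$,
\[
\abs{\Omega(B,u,v)}\lesssim
N_0^{s_0-\eps}N_1^{s_1}N_2^{s_2}L_0^{b_0-3\eps}(L_1L_2)^{\frac12-3\eps}.
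\]
Now decompose general $B,u,v$ into multiples of functions of each type. Relative to the norms
in \eqref{omega}, we have gained the factor $(N_0L_0L_1L_2)^{-\eps}$, so the sums in the $L_j$
converge. For fixed $N_0$, the ratio $N_1/N_2$ takes $O(\log 2N_0)$ values, and for each value
we sum by Cauchy-Schwarz. Since $\sum N_0^{-\eps}\log2N_0<\infty$, \eqref{omega} follows.

\subsection{Cubic term: proof of \eqref{cubic}}
By duality it suffices to show that
\begin{equation}\label{quartic}
\Big|\int u_1u_2u_3u_4\Big|\lesssim\prod_{j=1}^4\norm{u_j}_{H^{r_j,\frac12-2\eps}}
\end{equation}
when $(r_1,\dots,r_4)$ is a permutation of $(s',s',s,1-s)$. Let $u_j$ have type $(N_j,L_j)$.
We may assume $N_1\le N_2\le N_3\le N_4$ and $N_3\simeq N_4$. Lemma \ref{strichartz} with
$\mu=N_j$ gives
\[
\norm{u_j}_{L^4_tL^\infty_x}\lesssim\min\big(N_j^{3/4}L_j^{1/2},\,N_jL_j^{1/4}\big)
\le N_j^{\frac34+3\eps}L_j^{\frac12-3\eps}.
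\]
Use this for $u_1,u_2$, and place $u_3,u_4$ in $L^4_tL^2_x$. The integral is then
$O\big(N_4^{6\eps}(N_1N_2)^{3/4}\prod L_j^{1/2-3\eps}\big)$. On the other hand,
\[
\frac{\prod N_j^{r_j}}{(N_1N_2)^{3/4}}\simeq
N_1^{2s'-\frac12}\Big(\frac{N_2}{N_1}\Big)^{2s'+\frac14-r_1}\Big(\frac{N_4}{N_2}\Big)^{r_3+r_4}.
\]
All three exponents are positive: the first because $s'>\frac14$, the second because
$r_1\le\max(s,s')$ and $s'>\frac s2-\frac18$, and the third because $r_3+r_4\ge s'$. The
quotient is therefore $\gtrsim N_4^\delta$ for some $\delta>0$. If $6\eps<\delta$, all the
dyadic sums converge and \eqref{quartic} follows.

\subsection{Existence and continuous dependence}
Fix one admissible $\sigma$ and one small $\eps$. Let $X_T$ be the Banach space of
\[
U=(\uA,\phi,\psi)\in(H^{s',\theta_1}_T)^2\times H^{s,\theta_0}_T\times H^{s-1,\theta_0}_T
\]
with $\uA$ real and divergence free. Let $\Phi_d(U)$ solve \eqref{system} with the data given
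by $d$ and the brackets evaluated at $(a_0,U)$. By Section \ref{needed}, the brackets are
bounded polynomials of degree at most four, with values in the spaces required by Lemma
\ref{linear}. Thus $\Phi_d$ maps $X_T$ to itself. For $\norm d,\norm{d'}\le R$ and
$\norm U,\norm{U'}\le\rho$, where $\rho\ge1+R$, we get
\begin{equation}\label{contraction}
\begin{split}
\norm{\Phi_d(U)}&\le C(1+R)^2+CT^\eps\rho^4,\\
\norm{\Phi_d(U)-\Phi_{d'}(U')}&\le C\rho^3\norm{d-d'}+CT^\eps\rho^3\norm{U-U'},
\end{split}
\end{equation}
with $C\ge1$. Take $\rho=2C(1+R)^2$ and define $T$ by $CT^\eps\rho^3=\frac12$. Then $\Phi_d$
has a fixed point $U$ in the ball of radius $\rho$, and $U$ is Lipschitz in $d$.

To return to MKG we check conservation of charge, $\partial_tJ_0=\dv\uJ$. Let a superscript
$N$ denote truncation to $\abs\xi\le N$. The functions $\phi^N,\psi^N$ are smooth in $x$ and
$C^1$ in $t$, and \eqref{system} gives
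\begin{multline*}
\partial_t\Im\big(\overline{\phi^N}\psi^N\big)-\dv\Im\big(\overline{\phi^N}\nabla\phi^N\big)\\
=\Re\big(\overline{(\cA\phi)^N}\psi^N-\overline{\phi^N}(\cA\psi)^N\big)
+\Im\big(\overline{\phi^N}M^N\big).
\end{multline*}
Let $N\to\infty$. By \eqref{p3}, the left side tends to
$\partial_tJ_0-\dv\Im(\bar\phi\nabla\phi)$ in the sense of distributions. The first term on
the right tends to zero by \eqref{p3} and \eqref{easy1}, since $\cA$ is real. The last term
tends to $\Im(\bar\phi M)$, which is defined by duality: $M\in H^{s-1,-\theta_0}_T$, and
$\chi\bar\phi\in H^{s,\theta_0}\subset H^{1-s,\theta_0}$ for each test function $\chi$ on
$(0,T)\times\R^2$. Finally,
\[
\Im(\bar\phi M)=\dv(\abs\phi^2\uA).
\]
Indeed, this is immediate for smooth $\phi$ and smooth real divergence free $\uA$, and it
extends by density using \eqref{nullphi}, \eqref{cubic} and \eqref{easy2}. So charge is
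conserved.

The constraint \eqref{constraint} says that $\Delta a_0=J_0(0)$. By Lemma \ref{equiv}(a),
$A_0:=\cA$ solves \eqref{e0} and \eqref{e1} and equals $a_0$ at $t=0$. Now \eqref{system}
shows that $\psi=D_0\phi$, that $\partial_t\phi\in CH^{s-1}$ with $\partial_t\phi(0)=\phi_1$,
and that \eqref{e2} and \eqref{e3} hold. By \eqref{leibniz},
\[
(\partial_t^2+\Lambda^2)\phi=\phi+M-iA_0\psi-i\partial_t(A_0\phi)\in H^{s-1,\theta_0-1+\eps}_T .
\]
Lemma \ref{linear} with $F=0$ therefore gives $\phi\in\cH^{s,\theta_0}_T$, and in the same way
$\uA\in(\cH^{s',\theta_1}_T)^2$. Since \eqref{formula} does not involve $\sigma$,
\eqref{A0class} holds for every admissible $\sigma$. This proves existence, with
$\theta=\min(\theta_0,\theta_1)$.

Lipschitz dependence passes from $U$ to $A_0$ by \eqref{Abounds} and Lemma \ref{equiv}(a), to
$\partial_t\phi=\psi-iA_0\phi$ by \eqref{easy1}, and to $\partial_t\uA$ by Lemma \ref{linear}.

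\subsection{Uniqueness}
Take two solutions as in the theorem, and choose $\eps$ so small that $\theta_0\le\theta$. For
each solution, $\psi=D_0\phi$ belongs to $CH^{s-1}$ by \eqref{p1}. Lemma \ref{equiv}(b) shows
that $A_0(0)$ is bounded and that $(\uA,\phi,\psi)$ solves \eqref{system}. By Lemma
\ref{liouville}, the two values of $A_0(0)$ differ by a constant. This constant lies in $L^p$,
so both solutions have the same $d$.

Let $T_1=\min(T,1)$. The bounds \eqref{nullA} and \eqref{easy2} involve $\uA$ only through its
norm in $CH^{s'}$. Hence Lemma \ref{linear} gives $\uA\in(H^{s',\theta_1}_{T_1})^2$. Now
\eqref{nullphi}, \eqref{cubic} and \eqref{easy1} apply, and the same lemma gives
$\psi\in H^{s-1,\theta_0}_{T_1}$. Both solutions are thus fixed points of $\Phi_d$ in $X_{T'}$
for all $T'\le T_1$, with norms bounded independently of $T'$. By \eqref{contraction} they
agree when $T'$ is small. The argument can be restarted at any time up to which they agree, so
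by continuity they agree on $[0,T]$. \qed

\end{document}
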